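\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,float,cite}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Active-Set Successive Convex Approximation and the Optimal Complexity of Non-Convex Constrained Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies smooth non-convex problems in which the objective and $m$ inequality constraints are expectations. We propose an active-set version of the constrained stochastic successive convex approximation (CSSCA) algorithm of Liu, Lau and Kananian. It draws one sample per iteration and needs no feasible initial point and no constraint qualification. Almost surely, each limit point is a Fritz John point or a stationary point of the constraint violation, and all but a vanishing fraction of the iterates have residual $O((\log t/t)^{1/3})$. A limit point that satisfies the Slater condition is a KKT point, and its existence implies that all but finitely many iterates are strictly feasible. We then determine the oracle complexity. A backtracking version reaches gradient tolerance $\eps$, and feasibility and complementarity tolerance $\delta\le\eps$, in $O(\eps^{-1}\delta^{-2}\log(m+1))$ calls. We prove a matching lower bound for all randomized algorithms when $\eps^2\le\delta\le\eps$ and $m\ge\log^2(1/\eps)$. For $\delta=\eps$, this lowers the known bound for inequality constraints from order $\eps^{-5}$ to $\eps^{-3}$. For $\delta=\eps^2$, the optimal order is $\eps^{-5}\log m$, so noisy constraints make the problem strictly harder than unconstrained optimization.
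\end{abstract}

\section{Introduction}

\subsection{Background}

Requirements on average rate, average power or expected loss lead to optimization problems whose constraints are known only through samples. An algorithm for such a problem cannot tell with certainty whether its iterate is feasible, or which constraints are active. When the constraints are also non-convex, a small loss of feasibility may be expensive to repair.

Liu, Lau and Kananian \cite{LLK} introduced CSSCA for this setting. Their main theorem states that, from a feasible initial point and with sufficiently small steps, every limit point satisfying a Slater condition is almost surely stationary. It gives no rate. In this paper, we ask whether the two initialization hypotheses can be avoided, and how many samples the problem requires.

\subsection{Related works}

The relevant results fall into three groups. Below, $\eps$ bounds the unsquared gradient residual, and $\tilde O$ hides logarithms.

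\textbf{Stochastic successive convex approximation:} Ye and Cui \cite{YC} replace the two subproblems of CSSCA by one penalized subproblem. Idrees, Arora and Rajawat \cite{IAR} add recursive momentum and obtain rates for deterministic constraints. Choudhary et al.\ \cite{CFK} give an asymptotic analysis of another stochastic approximation method for non-convex expectation constraints.

\textbf{Complexity with expectation constraints:} Boob, Deng and Lan \cite{BDL} obtain $O(\eps^{-6})$, with complementarity tolerance of order $\eps^2$, under a strong feasibility assumption. For tolerance $\eps$ in all the KKT conditions, Li et al.\ \cite{Li} and Alacaoglu and Wright \cite{AW} obtain $O(\eps^{-5})$ and $\tilde O(\eps^{-5})$ under mean-square smoothness and a regularity condition. Shi and Wang \cite{SW} use $\tilde O(\eps^{-3})$ gradients but $\tilde O(\eps^{-5})$ constraint values, under a strong Mangasarian--Fromovitz condition. The closest upper bound is that of Cui, Shi, Wang and Xiao \cite{CSWX}. They reach $O(\eps^{-3})$, with the residual measured in expectation, for equality constraints on $\R^n$. They assume Lipschitz Hessians and a constraint Jacobian whose singular values are bounded away from zero. Fritz John guarantees without a constraint qualification appear in \cite{JG} for deterministic problems, and feasibility of all iterates under noise is obtained by a barrier method in \cite{UAKK}.

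\textbf{Lower bounds:} For unconstrained problems, Arjevani et al.\ \cite{Arj} prove $\Omega(\eps^{-3})$ with mean-square smoothness and $\Omega(\eps^{-4})$ without it. Recent stochastic lower bounds for non-convex--concave minimax problems \cite{WGY,SX} concern zero-respecting algorithms and a general concave dual problem. We know of no earlier bound that identifies the additional cost of noisy constraints in the smooth non-convex problem.

\subsection{Contributions}

\begin{itemize}
\item \textbf{Convergence from any initial point, with a rate:} Theorem~\ref{thm:as} gives the conclusion of \cite[Theorem 1]{LLK} for a modified update, without a feasible start or a small initial step. It also describes the limit points at which the Slater condition fails, and gives feasibility after finitely many iterations and an almost sure rate. Some modification is necessary: under its general surrogate assumptions, the theorem of \cite{LLK} has a counterexample (Proposition~\ref{prop:counter}).
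\item \textbf{An improved complexity bound:} Theorem~\ref{thm:upper} gives $O(\eps^{-1}\delta^{-2}\log(m+1))$ for inequality constraints on any closed convex domain. It requires second moments and mean-square smoothness, but no constraint qualification or Hessian regularity. An error bound turns the output into an approximate KKT point. For $\delta=\eps^2$, mean-square smoothness can be dropped as well.
\item \textbf{A matching lower bound:} One might expect the cost to be $\eps^{-3}+\delta^{-2}$, the cost of unconstrained optimization plus that of estimating the constraints once. Theorem~\ref{thm:lower} disproves this, even for a fixed number of constraints. For $m\ge\log^2(1/\eps)$ and $\eps^2\le\delta\le\eps$, it shows that our upper bound is optimal in $\eps$, $\delta$ and $m$.
\end{itemize}

Section~\ref{sec:problem} states the problem, Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:conv} contains the main results. Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

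\section{Problem Formulations}\label{sec:problem}

For $m\ge1$ and a closed convex set $\X\subseteq\R^n$, consider
\begin{equation}\label{eq:P}
\min_{x\in\X}\ f_0(x)\triangleq\E[g_0(x,\xi)]\qquad\text{s.t.}\quad f_i(x)\triangleq\E[g_i(x,\xi)]\le0,\quad i=1,\dots,m.
\end{equation}
Independent copies of $\xi$ are available. One \emph{oracle call} at $(x,\xi)$ returns $g_i(x,\xi)$ and a gradient estimate $G_i(x,\xi)$ for all $i=0,\dots,m$. The norm $\|\cdot\|$ is Euclidean, and $N_\X(x)$ is the normal cone. Our first assumption is that of \cite{LLK}. It will be weakened for the complexity bound.

\begin{assumption}[Problem structure]\label{asm:P}
The set $\X$ is compact and $G_i=\nabla g_i$. There is $B\ge1$ that bounds the value, the gradient norm and the Hessian operator norm of every $g_i(\cdot,\xi)$ on $\X$.
\end{assumption}

Define the largest constraint, the violation and the \emph{gaps} by
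\[
f(x)=\max_{1\le i\le m}f_i(x),\qquad v(x)=\max\{f(x),0\},\qquad s_0=v,\qquad s_i=v-f_i\quad(i\ge1).
\]
All gaps are nonnegative.

\begin{defn}[Approximate solutions]
A point $x\in\X$ is \emph{$(\eps,\delta)$-stationary} if there is a probability vector $(\lambda_0,\dots,\lambda_m)$ such that
\begin{equation}\label{eq:stat}
\dist\Big(0,\sum_{i=0}^m\lambda_i\nabla f_i(x)+N_\X(x)\Big)\le\eps,\qquad \lambda_i=0\ \text{ whenever }s_i(x)>\delta.
\end{equation}
It is an \emph{$(\eps,\delta)$-KKT point} if there are $\mu_1,\dots,\mu_m\ge0$ such that
\[
\dist\Big(0,\nabla f_0(x)+\sum_{i=1}^m\mu_i\nabla f_i(x)+N_\X(x)\Big)\le\eps,\qquad v(x)\le\delta,\qquad\sum_{i=1}^m\mu_i|f_i(x)|\le\delta.
\]
\end{defn}

A feasible $(0,0)$-stationary point is a Fritz John point. If $v(x)>\delta$, then \eqref{eq:stat} forces $\lambda_0=0$, and $x$ is approximately stationary for $\min_\X f$. This alternative is unavoidable, since we do not assume that \eqref{eq:P} is feasible.

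We say that the \emph{Slater condition} holds at $x^*$ if there is $y\in\X$ with
\begin{equation}\label{eq:slater}
f_i(x^*)+\langle\nabla f_i(x^*),y-x^*\rangle<0,\qquad i=1,\dots,m.
\end{equation}
The condition in \cite{LLK} asks for strict feasibility of convex surrogates that agree with the $f_i$ to first order at $x^*$. By convexity, it implies \eqref{eq:slater}.

\section{Active-Set Stochastic Successive Convex Approximation}\label{sec:alg}

\subsection{Challenges of Solving Problem \eqref{eq:P}}

At iteration $t$, CSSCA forms convex surrogates $\bar f_i^t$ and finds a minimizer $\bar x^t$ of $\bar f_0^t$ subject to $\bar f_i^t\le0$, $i\ge1$. If these constraints are inconsistent, it minimizes $\max_{i\ge1}\bar f_i^t$ instead. It then sets $x^{t+1}=x^t+\gamma^t(\bar x^t-x^t)$. Assumptions 2 and 3 of \cite{LLK} require the surrogates to be uniformly smooth and strongly convex, to depend on $x^t$ in an asymptotically Lipschitz way, and to have vanishing value and gradient errors at $x^t$. Even vanishing errors, however, can trigger feasibility updates that repeatedly undo the decrease of the objective.

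\begin{prop}[Failure under general surrogates]\label{prop:counter}
There is a problem with $n=2$ and $m=1$, in which every point is feasible, with the following property. For any $\gamma^t\in(0,1]$ with $\gamma^t\to0$ and $\sum_t\gamma^t=\infty$, there are surrogates such that Assumptions 1--3 of \cite{LLK} hold and CSSCA has a non-stationary limit point satisfying the Slater condition of \cite{LLK}.
\end{prop}

The proof is in Appendix~\ref{app:counter}. The example uses the full freedom of those assumptions. It does not decide the behavior of CSSCA with the two particular surrogate constructions in \cite{LLK}.

There is also a quantitative difficulty. A step of length $\eps$ gains about $\eps^2$. If errors in the constraint values enter the descent inequality, they must be of order $\eps^2$, which is costly. We therefore use the estimated values only to decide which functions to decrease.

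\subsection{Summary of Algorithm}

Iteration $t$ has a gradient tolerance $\eps_t>0$, a value tolerance $\delta_t>0$ and a maximal step length $\eta_t>0$. Put $a_0^t=-5\delta_t$ and $a_i^t=\bar f_i^t(x^t)$ for $i\ge1$. The active set is
\begin{equation}\label{eq:active}
I^t=\Big\{i\in\{0,\dots,m\}:\ a_i^t\ge\max_{0\le j\le m}a_j^t-3\delta_t\Big\}.
\end{equation}
We solve the convex problem
\begin{equation}\label{eq:sub}
\bar x^t\in\argmin_{x\in\X}\ \max_{i\in I^t}\big[\bar f_i^t(x)-\bar f_i^t(x^t)\big]+3\eps_t\|x-x^t\|
\end{equation}
and update
\begin{equation}\label{eq:update}
x^{t+1}=x^t+\gamma^t(\bar x^t-x^t),\qquad\gamma^t=\min\{1,\ \eta_t/\|\bar x^t-x^t\|\},
\end{equation}
with $\gamma^t=1$ if $\bar x^t=x^t$. Write $\ell_t=\|x^{t+1}-x^t\|$. The step is \emph{full} if $\ell_t=\eta_t$ and \emph{short} otherwise.

\begin{algorithm}
\caption{Active-set CSSCA}\label{alg1}
\textbf{Initialize:} any $x^0\in\X$; $t=0$.

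\textbf{Step 1:} Draw $\xi^t$ and form the surrogates $\bar f_0^t,\dots,\bar f_m^t$.

\textbf{Step 2:} Compute $I^t$ from \eqref{eq:active} and $\bar x^t$ from \eqref{eq:sub}.

\textbf{Step 3:} Compute $x^{t+1}$ from \eqref{eq:update}, increase $t$ by one, and go to Step 1.
\end{algorithm}

\subsection{Surrogate Function Construction}

Call iteration $t$ \emph{accurate} if $2B\eta_t\le\min\{\eps_t,\delta_t\}$ and
\[
|\bar f_i^t(x^t)-f_i(x^t)|\le\delta_t,\qquad\|\nabla\bar f_i^t(x^t)-\nabla f_i(x^t)\|\le\eps_t,\qquad i=0,\dots,m.
\]

\begin{assumption}[Properties of the surrogates]\label{asm:S}
Each $\bar f_i^t$ is convex and has a $B$-Lipschitz gradient.
\end{assumption}

\begin{assumption}[Eventual accuracy]\label{asm:A}
We have $\eps_t\to0$, $\delta_t\downarrow0$ and $\sum_t\eta_t=\infty$. Almost surely, all but finitely many iterations are accurate.
\end{assumption}

Unlike the consistency assumption of \cite{LLK}, Assumption~\ref{asm:A} requires a known envelope for the errors. The following construction provides one. For a fixed $\tau\in(0,B/2]$, let
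\begin{align}
\bar f_i^t(x)&=F_i^t+\langle P_i^t,x-x^t\rangle+\tau\|x-x^t\|^2,\label{eq:sur}\\
F_i^t&=(1-\rho_t)\big[F_i^{t-1}+\langle G_i(x^t,\xi^t),x^t-x^{t-1}\rangle\big]+\rho_tg_i(x^t,\xi^t),\label{eq:F}\\
P_i^t&=(1-\rho_t)\big[P_i^{t-1}+G_i(x^t,\xi^t)-G_i(x^{t-1},\xi^t)\big]+\rho_tG_i(x^t,\xi^t).\label{eq:G}
\end{align}
This takes one sample and two oracle calls. We choose
\begin{equation}\label{eq:par}
\rho_t=(t+1)^{-2/3}\log^{-1/3}(t+e),\qquad\eta_t=\rho_{t+1},\qquad\eps_t=\delta_t=c\Big(\frac{\log(t+e)}{t+1}\Big)^{1/3}.
\end{equation}
Since $\rho_0=1$, no initial estimates are needed.

\begin{prop}[Validity of the recursive surrogate]\label{prop:valid}
Under Assumption~\ref{asm:P}, the choices \eqref{eq:sur}--\eqref{eq:par} with $c\ge16B$ satisfy Assumptions \ref{asm:S} and \ref{asm:A}. With probability at least $1-18(m+1)e^{-c^2/(128B^2)}$, every iteration is accurate.
\end{prop}

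The proof is in Appendix~\ref{app:valid}. The quadratic term in \eqref{eq:sur} can be replaced by any convex function with a $B$-Lipschitz gradient that vanishes to first order at $x^t$. Thus application-specific curvature can still be used.

\subsection{Key Differences from CSSCA}

Problem \eqref{eq:sub} is always feasible. It depends on the estimated values only through $I^t$, and its norm term absorbs the gradient errors. As a result, an accurate iteration decreases every function in $I^t$, with no error term.

The ingredients have earlier sources. Common descent for nearly active functions goes back to Zoutendijk \cite{Zou}, and its use from infeasible points to Polak, Trahan and Mayne \cite{PTM}. Recursion \eqref{eq:G} is the estimator of Cutkosky and Orabona \cite{CO}. Controlling a recursive estimator by limiting the step length is due to Fang et al.\ \cite{Fang}. The linear correction in \eqref{eq:F} follows Ruszczy\'nski \cite{Rus}.

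\section{Convergence Analysis}\label{sec:conv}

\subsection{Almost Sure Convergence}

Both the almost sure result and the complexity bound rest on a deterministic lemma.

\begin{lem}[One accurate iteration]\label{lem:step}
Suppose that all $\nabla f_i$ are $B$-Lipschitz, that $f_1,\dots,f_m$ are $B$-Lipschitz, and that Assumption~\ref{asm:S} holds. If iteration $t$ is accurate, then:
\begin{enumerate}
\item[(a)] Every $i\in I^t$ satisfies $f_i(x^{t+1})\le f_i(x^t)-\eps_t\ell_t$ and $s_i(x^{t+1})\le11\delta_t$.
\item[(b)] If $f(x^{t+1})\ge-5\delta_t$, then $I^t$ contains every $i\ge1$ with $f_i(x^{t+1})=f(x^{t+1})$. In all cases,
\[
f(x^{t+1})\le\max\{f(x^t)-\eps_t\ell_t,\ -5\delta_t\}.
\]
\item[(c)] If $f(x^t)\le-3\delta_t$, then $0\in I^t$. If $f(x^t)\ge0$, then $0\notin I^t$.
\item[(d)] If the step is short, then $x^{t+1}$ is $(5\eps_t,11\delta_t)$-stationary.
\end{enumerate}
\end{lem}

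The proof is in Appendix~\ref{app:step}.

\begin{thm}[Convergence of Algorithm~\ref{alg1}]\label{thm:as}
Let Assumptions \ref{asm:P}--\ref{asm:A} hold and let $x^0\in\X$ be arbitrary. Almost surely, one of the following occurs.
\begin{enumerate}
\item[(A)] For all large $t$, $f(x^t)<0$ and $f_0(x^t)$ is nonincreasing. Every limit point is a Fritz John point of \eqref{eq:P}.
\item[(B)] For all large $t$, $f(x^t)\ge0$ and $f(x^t)$ is nonincreasing. Every limit point is stationary for $\min_\X f$.
\end{enumerate}
If some limit point satisfies the Slater condition, then (A) occurs and every such limit point is a KKT point.

Moreover, for the construction in Proposition~\ref{prop:valid}, almost surely only $o(T)$ of the first $T$ steps are full, and every sufficiently late short step ends at a $(5\delta_t,11\delta_t)$-stationary point, where $\delta_t=O((\log t/t)^{1/3})$.
\end{thm}

The proof is in Appendix~\ref{app:as}. The algorithm sees which steps are short, so it can select the iterates to which the rate applies. If $x^0$ is feasible, Lemma~\ref{lem:step}(b) also shows that \emph{all} iterates are feasible, with the probability given in Proposition~\ref{prop:valid}.

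\subsection{Oracle Complexity}

We now allow unbounded domains and unbounded noise.

\begin{assumption}[Second-moment model]\label{asm:M}
The set $\X$ is closed and convex. For some known $B\ge1$ and $V\in[0,B]$, the following hold on $\X$.
\begin{enumerate}
\item All $\nabla f_i$ are $B$-Lipschitz, and $f_1,\dots,f_m$ are $B$-Lipschitz.
\item $f(x^0)\le V$ and $f_0\ge-B$. Also, $f_0(x)\le B$ if $x=x^0$ or $f(x)\ge-1$.
\item The estimates $g_i$ and $G_i$ are unbiased, $\E\max_i|g_i(x,\xi)-f_i(x)|^2\le B^2$, and $\E\max_i\|G_i(x,\xi)-\nabla f_i(x)\|^2\le B^2$.
\end{enumerate}
\end{assumption}

Item 2 is worded so as to include unconstrained problems on $\R^n$, by taking $f_i\equiv-2$ for $i\ge1$. The oracle is \emph{mean-square smooth} if
\begin{equation}\label{eq:mss}
\E\max_i\|G_i(x,\xi)-G_i(y,\xi)\|^2\le B^2\|x-y\|^2,\qquad x,y\in\X.
\end{equation}
Assumption~\ref{asm:P} implies Assumption~\ref{asm:M} and \eqref{eq:mss}, with $2B$ in place of $B$.

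Making all iterations accurate by a union bound would cost a factor $\log(1/\eps)$. To avoid it, Algorithm~\ref{alg2} runs in blocks that may fail with constant probability, and backtracks when it detects a failure. This device comes from noisy search \cite{FRPU}. Given $0<\delta\le\eps\le1/11$ and a large absolute constant $C_0$, set
\[
q=\lceil C_0B^2\delta^{-2}\log(m+1)\rceil,\qquad L=\lceil3B/\eps\rceil+7,\qquad l_1=\lceil(V+5\delta)/\eps\rceil.
\]
For $l=0,1,\dots$, define the targets
\[
\alpha_l=\max\{V-l\eps,-5\delta\},\qquad\beta_l=B-\eps\max\{l-l_1,0\}.
\]

\begin{algorithm}
\caption{Active-set CSSCA with backtracking}\label{alg2}
\textbf{Initialize:} a stack with the single entry $x^0$, at level $0$. Perform $6L$ rounds of Steps 1--3, using fresh samples.

\textbf{Step 1:} Let $x$ be the top entry and $l$ its level. Initialize $F_i$ and $P_i$ by averaging $q$ oracle calls at $x$.

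\textbf{Step 2:} If $\max_{i\ge1}F_i>\alpha_l+\delta$ or $F_0>\beta_l+\delta$, remove $x$ (unless $l=0$) and end the round at $x$.

\textbf{Step 3:} Run Algorithm~\ref{alg1} from $x$ and these initial estimates, using \eqref{eq:sur}--\eqref{eq:G} with $\rho_t=0$, $\eps_t=\eps$, $\delta_t=\delta$ and $\eta_t=3/q$. Stop after the first short step or after $q$ full steps. In the latter case, put the end point on the stack.

\textbf{Output:} the end point of a uniformly chosen round.
\end{algorithm}

\begin{thm}[Upper bound]\label{thm:upper}
Let Assumption~\ref{asm:M} and \eqref{eq:mss} hold, and let $0<\delta\le\eps\le1$. Algorithm~\ref{alg2}, run with tolerances $\eps/11$ and $\delta/11$, makes
\[
O\Big(\frac{\log(m+1)}{\eps\delta^2}\Big)
\]
oracle calls. With probability at least $2/3$, its output $x$ is $(\eps,\delta)$-stationary and satisfies $f(x)\le V+\delta$. Without \eqref{eq:mss}, a different gradient estimator gives the same conclusion with $O(\eps^{-4}\log((m+1)/\eps))$ additional calls. The constants depend only on $B$.
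\end{thm}

The proof is in Appendix~\ref{app:upper}. To obtain KKT points, we use the following error bound: for some $\kappa\ge1$ and $0<r_0\le1/(2B\kappa^2)$,
\begin{equation}\label{eq:eb}
\dist\big(x,\{y\in\X:v(y)\le v(x)-r\}\big)\le\kappa r,\qquad\text{where }r=\min\{v(x),r_0\}.
\end{equation}
For $v(x)\le r_0$, this is the usual bound $\kappa v(x)$ on the distance to the feasible set. By Ekeland's principle, \eqref{eq:eb} holds on $\X$ if $\dist(0,\partial f(x)+N_\X(x))>1/\kappa$ at all infeasible points. It therefore covers equality constraints with uniformly independent gradients, written as pairs of inequalities.

\begin{cor}[KKT points]\label{cor:kkt}
In Theorem~\ref{thm:upper}, suppose also that $\|\nabla f_0\|\le B$ and \eqref{eq:eb} hold on $\X$, that $\eps\le1/(8\kappa)$, and that $\delta\le r_0/4$. Apply the algorithm to the constraints $f_i-3\delta\le0$. With probability at least $2/3$, the output is a $(C\eps,C\delta)$-KKT point of \eqref{eq:P}, where $C=32\kappa B+8$. If $V=0$, then \eqref{eq:eb} is needed only where $v(x)\le r_0$.
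\end{cor}

The proof is in Appendix~\ref{app:kkt}.

\subsection{Lower Bound}

The next theorem applies to all randomized algorithms. They may query infeasible points of $\X$ and reuse any earlier sample.

\begin{thm}[Lower bound]\label{thm:lower}
There are absolute constants $B_0,c_0,\eps_0>0$ such that the following holds. Let $0<\eps^2\le\delta\le\eps\le\eps_0$. Let $k,M$ be positive integers with $k\le\lceil\log(1/\delta)\rceil$ and $2kM\le m$, and put $\theta=k/(k+8)$. For any algorithm that makes at most
\begin{equation}\label{eq:lb}
c_0\,(1+\log M)\,\delta^{-2\theta}\min\{\eps^{-1},\delta^{-\theta}\}
\end{equation}
oracle calls, there is a problem with $m$ constraints on which, with probability at least $2/3$, the output is farther than $1/2$ from every $(\eps,\delta)$-stationary point and every $(\eps,\delta)$-KKT point. The problem satisfies Assumption~\ref{asm:P} with $B=B_0$ and has a strictly feasible initial point. Condition \eqref{eq:slater} holds everywhere, as does \eqref{eq:eb} with $\kappa=1$.
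\end{thm}

The proof is in Appendix~\ref{app:lower}. The dimension and the diameter of $\X$ grow as $\eps\to0$; our upper bound depends on neither.

\begin{cor}[Optimal complexity]\label{cor:opt}
Fix a sufficiently large $B$. For small $\eps$, $\eps^2\le\delta\le\eps$ and $m\ge\log^2(1/\eps)$, the worst-case number of calls needed to find an $(\eps,\delta)$-stationary point with probability $2/3$ is
\[
\Theta\Big(\frac{\log m}{\eps\delta^2}\Big).
\]
This holds under Assumption~\ref{asm:P}, and also under Assumption~\ref{asm:M} with \eqref{eq:mss}. For $\delta=\eps^2$, it holds under Assumption~\ref{asm:M} alone.
\end{cor}

\begin{IEEEproof}
Take $k=\lceil\log(1/\delta)\rceil$ and $M=\lfloor m/(2k)\rfloor$. Then $\delta^\theta=\delta\cdot\delta^{-8/(k+8)}\le e^8\delta\le e^8\eps$. Also $k\le3\sqrt m$, so $1+\log M=\Omega(\log m)$. Hence \eqref{eq:lb} matches Theorem~\ref{thm:upper}.
\end{IEEEproof}

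There are two consequences for fixed $m$. First, for $\delta=\eps^2$ and $k=\lfloor m/2\rfloor\ge8$, the bound \eqref{eq:lb} is $\Omega(\eps^{-5+32/(k+8)})$. This rules out $O(\eps^{-3}+\delta^{-2})$ when $m\ge50$. Second, for $\delta=\eps$, Theorem~\ref{thm:upper} gives $O(\eps^{-3})$ with no logarithmic factor. This is the order of the lower bound in \cite{Arj} for mean-square smooth problems without constraints.

\section{Conclusions}\label{sec:concl}

Using the estimated constraint values only to select an active set gives a version of CSSCA that converges almost surely from any initial point, with an explicit rate. With backtracking, it needs $O(\eps^{-1}\delta^{-2}\log(m+1))$ oracle calls, which is optimal for $\eps^2\le\delta\le\eps$ and $m\ge\log^2(1/\eps)$. We have not determined the optimal complexity for $\delta<\eps^2$, or the exact exponent when $m$ is fixed and $\delta\ll\eps$. The upper bound remains valid in both cases.

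\appendix

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Let $\X=[-3,3]^2$, $f_0(x)=x_1$, $f_1(x)=-\max\{1-\|x\|^2,0\}^3$ and $x^0=(1,0)$, with no noise. Always take $\bar f_0^t(x)=x_1+\|x-x^t\|^2$. We define $\bar f_1^t$ in cycles $j=3,4,\dots$, each with two parts.

In the first part, take $\bar f_1^t(x)=1/j+\|x-x^t-h^t\|^2$ with $\|h^t\|\le1/j$. The surrogate constraint is inconsistent, so $x^{t+1}=x^t+\gamma^th^t$ as long as $\|x^t\|\le2$. Since $\sum_t\gamma^t=\infty$, we can choose the $h^t$ so that the iterates follow a polygonal path in the annulus $1-2/j\le\|x\|\le2$ and reach $(1-1/j,0)$ in finitely many steps. In this annulus, the value and gradient errors are $O(1/j)$.

In the second part, take $\bar f_1^t(x)=T(x,x^t)$, where
\[
T(x,y)=f_1(y)+\langle\nabla f_1(y),x-y\rangle+\|x-y\|^2.
\]
By symmetry, the iterates stay on the first axis. While $|x_1^t|\le1-1/j$, the value $f_1(x^t)$ is negative and bounded away from zero. Hence $x_1^t-\bar x_1^t\in[c_j,1/2]$ for some $c_j>0$. After finitely many steps, $-3/2\le x_1^t\le-(1-1/j)$. This point lies in the next annulus, and we start cycle $j+1$.

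The errors at $x^t$ tend to zero, and all surrogates are bounded quadratics with Hessian $2I$. Moreover, $\bar f_1^t=T(\cdot,x^t)+o(1)$ uniformly, and $T$ is Lipschitz. So Assumptions 1--3 of \cite{LLK} hold. Each cycle passes the origin and the steps tend to zero, so the origin is a limit point. It is interior to $\X$, and the limiting surrogate constraint has value $-1$ there. Thus the Slater condition holds. But $f_1(0)<0$ and $\nabla f_0(0)\ne0$, so the origin is not stationary.

\subsection{Proof of Proposition~\ref{prop:valid}}\label{app:valid}

The deterministic requirements follow directly from \eqref{eq:sur} and \eqref{eq:par}. For the errors, we use \cite[Theorem 3.5]{Pin}: a sum $S$ of martingale differences in a Hilbert space, with norms bounded by constants $b_s$, satisfies
\[
\Pr(\|S\|\ge u)\le2\exp\Big(-\frac{u^2}{2\sum_sb_s^2}\Big).
\]

Let $e^t$ be either $F_i^t-f_i(x^t)$ or $P_i^t-\nabla f_i(x^t)$. Since $\|x^t-x^{t-1}\|\le\rho_t$, the recursions give
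\[
e^t=(1-\rho_t)e^{t-1}+\rho_t(\zeta^t+r^t),\qquad\|\zeta^t\|\le4B,\qquad\|r^t\|\le B\rho_t/2.
\]
Here $\zeta^t$ is a martingale difference. The term $r^t$ comes from the Taylor remainder in \eqref{eq:F} and is zero for \eqref{eq:G}. Thus
\[
e^t=\sum_{s=0}^tw_s(\zeta^s+r^s),\qquad w_s=\rho_s\prod_{j=s+1}^t(1-\rho_j),\qquad\sum_{s=0}^tw_s=1.
\]
The derivative of $(t+1)^{2/3}\log^{1/3}(t+e)$ is at most $2/3+1/3$ for $t\ge0$. So $1/\rho_j-1/\rho_{j-1}\le1$, that is, $\rho_{j-1}(1-\rho_j)\le\rho_j$. It follows that $w_s\le\rho_t$ and $\sum_sw_s^2\le\rho_t$.

Note that $\delta_t^2=c^2\rho_t\log(t+e)$ and $\sum_s\rho_s^2\le4$. By Cauchy--Schwarz, $\|\sum_sw_sr^s\|\le B\sqrt{\rho_t}\le\delta_t/2$. With $\beta=c^2/(128B^2)\ge2$, the martingale inequality now gives
\[
\Pr(\|e^t\|>\delta_t)\le2\exp\Big(-\frac{\delta_t^2}{128B^2\rho_t}\Big)=2(t+e)^{-\beta}.
\]
The sum over $t$ and over the $2(m+1)$ errors is at most $4(m+1)e^{2-\beta}/(e-1)\le18(m+1)e^{-\beta}$. The union bound and the Borel--Cantelli lemma finish the proof.

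\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

We omit the index $t$ on $\eps,\delta,\eta,\ell$. Define
\[
\sigma_0=\max\{f,-5\delta\}+5\delta,\qquad\sigma_i=\max\{f,-5\delta\}-f_i\quad(i\ge1).
\]
These functions are $2B$-Lipschitz, and $s_i\le\sigma_i+5\delta$. The number $\max_ja_j^t-a_i^t$ is within $2\delta$ of $\sigma_i(x^t)$, and hence within $3\delta$ of $\sigma_i(x^{t+1})$. Therefore
\begin{equation}\label{eq:sandwich}
\sigma_i(x^{t+1})=0\quad\Longrightarrow\quad i\in I^t\quad\Longrightarrow\quad\sigma_i(x^{t+1})\le6\delta.
\end{equation}

Let $d^t=\bar x^t-x^t$ and $\Delta_t=\max_{i\in I^t}[\bar f_i^t(\bar x^t)-\bar f_i^t(x^t)]$. Comparison with $x=x^t$ in \eqref{eq:sub} gives $\Delta_t\le-3\eps\|d^t\|$. For $i\in I^t$, convexity gives $\langle\nabla\bar f_i^t(x^t),d^t\rangle\le\Delta_t$. Hence
\begin{equation}\label{eq:descent}
f_i(x^{t+1})-f_i(x^t)\le\gamma^t\Delta_t+\eps\ell+B\ell^2/2\le\gamma^t\Delta_t+2\eps\ell\le-\eps\ell.
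\end{equation}
Parts (a) and (b) follow from \eqref{eq:sandwich} and \eqref{eq:descent}.

If $f(x^t)\le-3\delta$, then $\max_ja_j^t\le-2\delta=a_0^t+3\delta$. If $f(x^t)\ge0$, then $\max_ja_j^t\ge-\delta>a_0^t+3\delta$. This proves (c).

For a short step, $x^{t+1}=\bar x^t$. The optimality condition for \eqref{eq:sub} gives a probability vector $\lambda$ on $I^t$ with
\[
\dist\Big(0,\sum_i\lambda_i\nabla\bar f_i^t(x^{t+1})+N_\X(x^{t+1})\Big)\le3\eps.
\]
Also $\|\nabla\bar f_i^t(x^{t+1})-\nabla f_i(x^{t+1})\|\le\eps+2B\eta\le2\eps$. Together with (a), this proves (d).

\subsection{Proof of Theorem~\ref{thm:as}}\label{app:as}

Fix a realization in which all iterations $t\ge t_0$ are accurate.

1. We first find a function $W$ that eventually decreases. Suppose that $f(x^{t_1})<0$ for some $t_1\ge t_0$. Since $\delta_t$ is nonincreasing, Lemma~\ref{lem:step}(b) gives $f(x^t)\le\max\{f(x^{t_1}),-5\delta_t\}$ for $t\ge t_1$, by induction. So for large $t$ we have $f(x^t)\le-5\delta_t$ and $0\in I^t$. Call this case (A), and put $W=f_0$. Otherwise, $f(x^t)\ge0$ and $0\notin I^t$ for all $t\ge t_0$. Call this case (B), and put $W=f$. In both cases, Lemma~\ref{lem:step} gives, for large $t$,
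\begin{equation}\label{eq:W}
W(x^{t+1})-W(x^t)\le\max_{i\in I^t}\big[f_i(x^{t+1})-f_i(x^t)\big]\le-\eps_t\ell_t.
\end{equation}

2. Next, let $x^*$ be a limit point. Let $J=\{i:s_i(x^*)=0\}$, with the index $0$ removed in case (B). We claim that some probability vector $\lambda$ on $J$ satisfies
\begin{equation}\label{eq:vi}
\Big\langle\sum_{i\in J}\lambda_i\nabla f_i(x^*),y-x^*\Big\rangle\ge0\qquad\text{for all }y\in\X.
\end{equation}
Suppose not. By the minimax theorem, there is $y\in\X$ with $\langle\nabla f_i(x^*),y-x^*\rangle<0$ for all $i\in J$. By continuity, accuracy and Lemma~\ref{lem:step}(a), there are $c_1>0$ and a ball $U$ of radius $2r$ about $x^*$ such that, for all large $t$ with $x^t\in U$,
\[
I^t\subseteq J,\qquad\langle\nabla\bar f_i^t(x^t),y-x^t\rangle\le-c_1\quad(i\in I^t).
\]
Let $D$ be the diameter of $\X$. At the point $x^t+\vartheta(y-x^t)$, with $0<\vartheta\le1$, the objective of \eqref{eq:sub} is at most $-\vartheta c_1+B\vartheta^2D^2/2+3\eps_t\vartheta D$. Fixing a small $\vartheta$, we get $\Delta_t\le-c_2<0$ for all large $t$ with $x^t\in U$. Convexity then gives $\|d^t\|\ge c_2/(B+\eps_t)>\eta_t$, so the step is full and $\gamma^t\ge\eta_t/D$. By \eqref{eq:descent} and \eqref{eq:W}, such a step decreases $W$ by at least $c_2\eta_t/(2D)$ once $t$ is large.

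Since $W$ is bounded and eventually nonincreasing along the iterates, $\sum_{t:\,x^t\in U}\eta_t<\infty$. Choose $t$ such that $\|x^t-x^*\|<r$ and the tail of this sum from $t$ is less than $r$. The iterates then never leave $U$, which contradicts $\sum_t\eta_t=\infty$. This proves \eqref{eq:vi}, and hence (A) and (B).

3. Suppose that \eqref{eq:slater} holds at $x^*$. If $\lambda_0=0$, then $f_i(x^*)=v(x^*)\ge0$ on the support of $\lambda$, and averaging \eqref{eq:slater} with weights $\lambda_i$ contradicts \eqref{eq:vi}. Hence $\lambda_0>0$, case (A) occurs, and $x^*$ is a KKT point.

4. Finally, \eqref{eq:W} shows that the sum of $\eps_t\eta_t$ over the full steps is finite. Under \eqref{eq:par}, $\eps_t\eta_t\ge\delta_{t+1}\rho_{t+1}=c/(t+2)$. By Kronecker's lemma, the full steps have density zero. Lemma~\ref{lem:step}(d) applies to the short steps with $t\ge t_0$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

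In this proof, $\eps$ and $\delta$ denote the tolerances passed to Algorithm~\ref{alg2}, so $\delta\le\eps\le1/11$. Call a round \emph{good} if its initial estimates and all its iterations are accurate, and \emph{bad} otherwise.

1. We first show that, given the past, a round is bad with probability at most $1/12$. For martingale differences $\zeta^s=(\zeta_0^s,\dots,\zeta_m^s)$ with Euclidean components,
\begin{equation}\label{eq:nem}
\E\max_t\max_i\Big\|\sum_{s\le t}\zeta_i^s\Big\|^2\le C\log(m+1)\sum_s\E\max_i\|\zeta_i^s\|^2,
\end{equation}
where $C$ is absolute. This is Doob's inequality combined with the second-moment inequality for the $2$-smooth norm $(\sum_i\|\zeta_i\|^p)^{1/p}$, $p=\max\{2,\log(m+1)\}$; see \cite{Pin,JN}.

With $\rho_t=0$, the gradient errors in a round form a martingale. The $q$ initial samples contribute at most $B^2/q$ to the sum in \eqref{eq:nem}. By \eqref{eq:mss}, each of the at most $q$ later increments contributes at most $4B^2(3/q)^2$. The same bounds hold for the martingale part of the value errors, without using \eqref{eq:mss}. The Taylor remainders in \eqref{eq:F} add up to at most $qB(3/q)^2/2\le\delta/2$. Also $2B\eta_t=6B/q\le\delta$. By Markov's inequality, the round is bad with probability $O(B^2\log(m+1)/(q\delta^2))$. This is at most $1/24$ for large $C_0$.

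2. Let $\mathcal A_l=\{x\in\X:f(x)\le\alpha_l,\ f_0(x)\le\beta_l\}$. Call a stack entry at level $l$ \emph{correct} if it lies in $\mathcal A_l$. The entry $x^0$ is correct. Since $f_0\ge-B$, at most $L$ of the sets $\mathcal A_l$ are nonempty. In a good round, a correct entry always passes the test in Step 2.

We claim that an entry added in a good round is correct. Its starting point $x$ passed the test, so $f(x)\le\alpha_l+2\delta$ and $f_0(x)\le\beta_l+2\delta$. The path has length $3$. By Lemma~\ref{lem:step}(b), its end point $x'$ satisfies
\[
f(x')\le\max\{\alpha_l+2\delta-3\eps,-5\delta\}\le\alpha_{l+1}.
\]
If $f(x)\le-3\delta$, this inequality persists along the path. Parts (a) and (c) of the lemma then give $f_0(x')\le\beta_l+2\delta-3\eps\le\beta_{l+1}$. If $f(x)>-3\delta$, then $l<l_1$ and $\beta_{l+1}=B$. All iterates up to and including the first with $f\le-3\delta$, if there is one, have $f\ge-4\delta\ge-1$, and therefore $f_0\le B$. After that iterate, $f_0$ decreases. So again $f_0(x')\le\beta_{l+1}$, and the claim holds.

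3. Call a round \emph{successful} if it is good and ends with a short step. By Lemma~\ref{lem:step}, its end point is $(5\eps,11\delta)$-stationary and has $f\le V+2\delta$.

Let $\Phi$ be the number of correct entries minus the number of incorrect entries. Initially $\Phi=1$, and always $\Phi\le L$. A successful round leaves $\Phi$ unchanged. Any other good round removes an incorrect entry or adds a correct one, so it increases $\Phi$ by one. A bad round decreases $\Phi$ by at most one. If $N_b$ rounds are bad, there are therefore at most $L+N_b$ good rounds that are not successful. The expected number of successful rounds is at least
\[
6L-L-2\,\E N_b\ge4L.
\]
So the output comes from a successful round with probability at least $2/3$. Each round makes at most $3q$ calls, which proves the first bound.

4. Without \eqref{eq:mss}, keep \eqref{eq:F} and replace \eqref{eq:G} as follows. Estimate the gradients from fresh samples at the start of the round, and again whenever the path has advanced by more than $\eps/(2B)$ since the last estimate. Keep $P_i$ fixed in between. There are at most $1+6B/\eps$ estimation times in a round, and accuracy $\eps/2$ at each of them suffices.

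The geometric median of means estimates a mean in a Hilbert space to within $r\le B$, with probability $1-p$, from $O(B^2r^{-2}\log(2/p))$ samples of variance at most $B^2$ \cite{Min}. Take $r=\eps/2$ and $1/p=24(m+1)(1+6B/\eps)$. A round is then bad with probability at most $1/24+1/24$, and it makes $O(\eps^{-3}\log((m+1)/\eps))$ additional calls. Parts 2 and 3 are unchanged.

\subsection{Proof of Corollary~\ref{cor:kkt}}\label{app:kkt}

The relaxed problem satisfies Assumption~\ref{asm:M}. Let $x$ be $(\eps,\delta)$-stationary for it, with $f(x)-3\delta\le V+\delta$. If $V=0$, then $v(x)\le4\delta\le r_0$, so \eqref{eq:eb} is available at $x$ in either case. Let $\lambda$ be the multiplier vector, and choose $\nu\in N_\X(x)$ with $\|\sum_i\lambda_i\nabla f_i(x)+\nu\|\le\eps$.

Suppose that $\lambda_0<1$, and put $p=(\sum_{i\ge1}\lambda_i\nabla f_i(x)+\nu)/(1-\lambda_0)$. Every $i\ge1$ in the support of $\lambda$ has $f_i(x)\ge\max\{f(x),3\delta\}-\delta$. Hence $v(x)\ge2\delta$, the number $r$ in \eqref{eq:eb} is at least $2\delta$, and $f_i(x)\ge v(x)-r/2$. Let $y$ attain the distance in \eqref{eq:eb}. Averaging the Taylor lower bounds for these $f_i(y)$ and using $\langle\nu,y-x\rangle\le0$ gives
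\[
v(x)-r\ge v(x)-r/2-\|p\|\kappa r-B\kappa^2r^2/2.
\]
Thus $\|p\|\ge1/(4\kappa)$, and so $(1-\lambda_0)/(4\kappa)\le\eps+\lambda_0B$.

In all cases, therefore, $\lambda_0\ge1/(8\kappa B+2)$. Since $\lambda_0>0$, the relaxed violation is at most $\delta$, so $v(x)\le4\delta$. The multipliers $\mu_i=\lambda_i/\lambda_0$ are supported on constraints with $0<f_i(x)\le4\delta$. They satisfy the asserted KKT conditions.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

As in \cite{CDHS,Arj}, the hard problem is a chain of hidden directions. Here each direction is guarded by a vector that must be estimated from noisy constraint values. The objective reveals the direction only near that vector. We may assume that $m=2kM$, since constraints can be repeated.

1. \emph{Construction.} Put $C_1=240^2e^4$ and
\[
R=C_1\delta^\theta,\qquad\varrho=5\sqrt{kR\delta},\qquad a=\frac{\varrho\eps}{\delta},\qquad K=\Big\lfloor\frac1{\max\{\eps,R\}}\Big\rfloor,\qquad n_*=\Big\lfloor\frac{1+\frac14\log M}{R^2}\Big\rfloor.
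\]
Since $\theta\ge1/9$ and $k\le\lceil\log(1/\delta)\rceil$, we can choose $\eps_0\le1/10$ so that $kR\le1/25$. As $\eps^2\le\delta$, we then have $a\le5\sqrt{kR}\le1$. For small $c_0$, the quantity \eqref{eq:lb} is at most $Kn_*/2$. So it suffices to consider algorithms that make $N\le Kn_*/2$ calls. Fix an integer $D\ge12(N+1)K/\eps$.

The variable is $x=(y_1,\dots,y_K,w_1,\dots,w_K,z)$, and $\X$ is the product of the following sets. Each $y_j\in\R^D$ is nonnegative with coordinate sum at most $1$. Each $w_j\in\R^{k\times M}$ has rows of $\ell_1$ norm at most $R/a$. Finally, $z\in[-5,5]$. Norms of matrices are taken entrywise. The initial point has $z=5$ and all other coordinates zero.

The hidden parameters $(\iota_j,b_j)$, $j=1,\dots,K$, are drawn independently. The index $\iota_j$ is uniform on $\{1,\dots,D\}$. Independently of it, $b_j\in\R^{k\times M}$ has independent rows. Each row has one nonzero entry, with a uniform position and an independent value uniform on $[R/2,R]$. Write $u_j$ for coordinate $\iota_j$ of $y_j$, and put $u_0=1$ and $u_{K+1}=0$.

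Fix a smooth nondecreasing function $\omega$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$. Define
\[
\psi(u)=\int_0^u\omega(s/\eps-1)\,ds,\qquad\Gamma_j=1-\omega\Big(\frac{\|aw_j-b_j\|^2}{4\varrho^2}\Big),\qquad p_j=\omega(u_{j-1})-\omega(u_j),\qquad\pi_j=\frac{2p_j^2}{1+\|p\|^2},
\]
where $p=(p_1,\dots,p_K)$. Note that $\psi=\psi'=0$ on $[0,\eps]$ and $\psi'=1$ on $[2\eps,1]$. The objective has no noise:
\begin{gather*}
g_0=f_0=z-60\sum_{j=1}^KT_j,\\
T_j=\eps\psi(u_j)(1+u_{j-1})+R\,\omega(u_j)+\eps^2\omega(u_{j-1})\big(1-e^{-u_j/\eps}\big)\Gamma_j.
\end{gather*}
A sample is $\xi=(\xi_1,\dots,\xi_K)$, where $\xi_j\in\{-1,1\}^{k\times M}$ has mean $b_j$ and all entries are independent. For each matrix position $i$ and each sign, there is a constraint
\[
g_{i,\pm}(x,\xi)=\pm\sum_{j=1}^K\pi_j\,(aw_j-\xi_j)_i-z.
\]
Thus $f_{i,\pm}=\pm h_i-z$ and $f=\|h\|_\infty-z$, where $h=\sum_j\pi_j(aw_j-b_j)$ and $\|h\|_\infty\le4R\le4$.

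2. \emph{The assumptions hold.} Since $a/\varrho=\eps/\delta\le1/\eps$, each $T_j$ has value and gradient $O(\max\{\eps,R\})$ and Hessian $O(1)$. Each variable occurs in at most two of the $T_j$. By the choice of $K$, the value, gradient and Hessian of $f_0$ are $O(1)$.

Apart from the sign and the term $-z$, a sample constraint has the form
\[
Q(p,c)=\frac{2p^{\mathsf T}\mathrm{diag}(c)\,p}{1+\|p\|^2},\qquad c_j=(aw_j-\xi_j)_i\in[-2,2].
\]
The function $Q$ is linear in $c$. Its value and its first two derivatives in $p$ are $O(\|c\|_\infty)$, uniformly in $p$ and $K$. In particular,
\begin{equation}\label{eq:Q}
\|\nabla_pQ\|\le\frac{8\|c\|_\infty\|p\|}{1+\|p\|^2}\le4\|c\|_\infty.
\end{equation}
The map from $x$ to $p$ has first and second derivatives of norm $O(1)$, and $a\le1$. By the chain rule, Assumption~\ref{asm:P} holds with an absolute constant $B_0$. Increasing $z$ decreases all constraints at unit rate, and $z=5$ is strictly feasible. This gives \eqref{eq:slater}, and \eqref{eq:eb} with $\kappa=1$.

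3. \emph{Every approximate solution has $u_K=1$.} At an $(\eps,\delta)$-stationary or $(\eps,\delta)$-KKT point $x$, there is a probability vector $\lambda$ such that $\Lambda=\sum_i\lambda_if_i$ satisfies
\begin{equation}\label{eq:weak}
\sum_i\lambda_is_i(x)\le2\delta,\qquad\langle\nabla\Lambda(x),d\rangle\ge-\eps\|d\|\quad\text{for every feasible direction $d$ of $\X$ at $x$}.
\end{equation}
For a KKT point, normalize $(1,\mu)$ and use $\sum_i\lambda_is_i=v-\sum_{i\ge1}\lambda_if_i$.

We have $\partial_z\Lambda=2\lambda_0-1$. If $z=5$, all constraint gaps are at least $1$, so $\lambda_0\ge1-2\delta$, and decreasing $z$ contradicts \eqref{eq:weak}. If $z=-5$, then $s_0\ge5$, so $\lambda_0\le\delta$, and increasing $z$ contradicts \eqref{eq:weak}. Hence $z$ is interior, $|2\lambda_0-1|\le\eps$, and $\lambda_0\in[1/3,2/3]$.

By \eqref{eq:Q} with $\|c\|_\infty\le2R$, we have $|\partial h_i/\partial u_j|\le16R\,\omega'(u_j)$. This is dominated by the contribution $60\lambda_0R\,\omega'(u_j)$ of the objective. All three terms of every $T_l$ are nondecreasing in $u_j$. Therefore
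\[
-\frac{\partial\Lambda}{\partial u_j}\ge20\eps\Big[\psi'(u_j)+\psi(u_{j+1})+\omega(u_{j-1})e^{-u_j/\eps}\Gamma_j\Big].
\]
If $u_j<1$, some feasible direction of norm at most $\sqrt2$ increases $u_j$ at unit rate: raise coordinate $\iota_j$ of $y_j$ and, if necessary, lower another positive coordinate. So \eqref{eq:weak} gives
\begin{equation}\label{eq:chain}
u_j<1\quad\Longrightarrow\quad\psi'(u_j)+\psi(u_{j+1})+\omega(u_{j-1})e^{-u_j/\eps}\Gamma_j\le1/10.
\end{equation}
In particular, $u_j<1$ implies $u_j<2\eps$ and $u_{j+1}<1$.

Suppose that $u_K<1$, and let $j$ be the first index with $u_j<1$. Then $u_l=1$ for $l<j$ and $u_l<2\eps$ for $l\ge j$. So $\pi_j=1$, the other $\pi_l$ vanish, and $h=aw_j-b_j$. Since $e^{-2}>1/10$, \eqref{eq:chain} gives $\Gamma_j<1$, and hence $\|h\|>\varrho$. With $H=\|h\|_\infty$, we have $\|h\|^2\le H\|h\|_1\le2kRH$. Thus
\begin{equation}\label{eq:H}
H\ge\frac{\varrho\|h\|}{2kR}\ge\frac{\varrho^2}{2kR}>12\delta.
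\end{equation}
Let $d$ be the feasible direction that changes only $w_j$, by $-h/a$. Along $d$, $\Gamma_j$ does not decrease, so $f_0$ does not increase. The derivative of $f_{i,\pm}$ along $d$ is $\mp h_i$. This is at most $-H+s_{i,\pm}$, because $v\ge H-z$. By \eqref{eq:weak} and \eqref{eq:H},
\[
\langle\nabla\Lambda,d\rangle\le-H/3+2\delta\le-H/6,\qquad\text{whereas}\qquad\eps\|d\|=\frac{\varrho\|h\|}{25kR}\le\frac{2H}{25}.
\]
This contradicts \eqref{eq:weak}. So $u_K=1$, and every point within distance $1/2$ of an approximate solution has $u_K>\eps$.

4. \emph{Reduction to a guessing game.} By conditioning on its random seed, we may assume that the algorithm is deterministic. Consider a game with a counter $j$, initially $1$. In each move, a player names a point $x$ and a sample, either new or old. The player is told the component $\xi_j$ of that sample, and whether $\|aw_j-b_j\|<2\varrho$. If so, the move is a \emph{hit}: the player learns $\iota_j$, $b_j$ and the $j$th components of all samples, and the counter increases by one. Once the counter exceeds $K$, the player knows everything.

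Call a point \emph{premature} if $u_l>\eps$ for some $l\ge j$, where $j$ is the counter when the point is named. At a point that is not premature, the following vanish together with their gradients: $T_l$ and $p_l$ for $l>j$, the function $\omega(u_j)$, the first two terms of $T_j$ and, unless the move is a hit, the third term of $T_j$. The oracle's answer is then determined by what the player knows after the move.

The player can therefore simulate the algorithm by always omitting these terms. The simulated and actual runs name the same points up to and including the first premature one. In the simulation, the player's information is independent of $\iota_l$ until the counter exceeds $l$. A vector $y_l$ has at most $1/\eps$ coordinates larger than $\eps$. So the probability that one of the $N$ queries or the output is premature is at most $(N+1)K/(\eps D)\le1/12$. Outside this event, an output with $u_K>\eps$ requires $K$ hits in $N$ moves.

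5. \emph{A hit usually takes more than $n_*$ moves.} Condition on the history at the time the counter reaches $j$. The matrix $b_j$ still has its prior law, and no $j$th component has been seen. Let $Y_1,\dots,Y_{n_*}$ be the $j$th components of the distinct samples named in the next $n_*$ moves before the counter changes, in order of first use and padded with fresh ones. Given $b_j$, they are independent copies of $\xi_j$. Until the hit, all reports are misses. So the event $E$ of a hit within $n_*$ moves is the event that one of $n_*$ guesses, each a fixed function of $Y=(Y_1,\dots,Y_{n_*})$, is within $2\varrho$ of $b_j$.

Let $\mathbb Q$ be the law under which $b_j$ has its prior and $Y$ consists of independent uniform signs, independent of $b_j$. Since $b_j$ has $k$ nonzero entries, the likelihood ratio of the true law with respect to $\mathbb Q$ has second moment at most
\[
(1+R^2)^{kn_*}\le(eM^{1/4})^k.
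\]

Fix a guess. If it is within $2\varrho=10\sqrt{kR\delta}$ of $b_j$, then at least $k/2$ of its rows are within $r=15\sqrt{R\delta}$ of the corresponding rows of $b_j$. Here $r\le R/4$, since $R/\delta\ge C_1$. Two possible rows with different nonzero positions are at distance at least $R/\sqrt2>2r$. So at most one position is compatible with a given row of the guess, and that row is matched with probability at most $4r/(RM)\le1$. A union bound over the guesses and the subsets of rows gives
\[
\mathbb Q(E)\le n_*2^k\Big(\frac{4r}{RM}\Big)^{k/2}=n_*\Big(\frac{240\sqrt{\delta/R}}{M}\Big)^{k/2}.
\]
By Cauchy--Schwarz, the bound $n_*\le M^{1/4}R^{-2}$ and the identity $(1-\theta)k/4=2\theta$,
\[
\Pr(E)^2\le n_*M^{-k/4}\Big(\frac{C_1\delta}{R}\Big)^{k/4}\le R^{-2}\delta^{2\theta}=C_1^{-2}.
\]
In particular, $\Pr(E)\le1/8$.

6. \emph{Conclusion.} If $K$ hits occur in $N\le Kn_*/2$ moves, at least $K/2$ of them take at most $n_*$ moves each. The expected number of such hits is at most $K/8$, so this has probability at most $1/4$. By parts 3 and 4, the output is within $1/2$ of an approximate solution with probability at most $1/4+1/12=1/3$. This is an average over the hidden parameters, so the same bound holds for some fixed choice of them.

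\end{document}
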